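# A short proof of the Bass–Chen Hölder estimate for singular stable-like processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve $dX_t=A(X_{t-})\,dZ_t$, where $Z$ has independent symmetric $\alpha$-stable coordinates and $A$ is bounded, continuous and invertible. Bass and Chen proved that bounded harmonic functions of $X$ are Hölder continuous, using a support theorem, $L^p$ estimates and the Krylov–Safonov method. We give a short proof that uses none of these. It yields every exponent $\beta<\min(\alpha,1)$, and it also shows that $X$ is strong Feller.

## 1. Introduction

### The theorem

Let $\alpha\in(0,2)$. Let $Z=(Z^1,\dots,Z^d)$ consist of independent Lévy processes with $\mathbb E e^{i\xi Z^j_t}=e^{-t|\xi|^\alpha}$; any other normalisation is a linear time change. Let $A:\mathbb R^d\to\mathbb R^{d\times d}$ be bounded, continuous and everywhere invertible, and consider

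$$dX_t=A(X_{t-})\,dZ_t. \tag{1}$$

The process is defined by the following well-posedness theorem.

**Well-posedness** ([1, Theorem 1.1]). *For each starting point $x$, equation (1) has a unique weak solution $\mathbb P^x$. These solutions form a conservative strong Markov process, whose semigroup $P_tf(x)=\mathbb E^xf(X_t)$ maps bounded continuous functions to bounded continuous functions.*

This is our only input beyond textbook facts. Its last assertion, the Feller property, is the usual consequence of uniqueness and tightness. It expresses no smoothing: it also holds for $A\equiv0$, when every function is harmonic.

All functions below are Borel. Write $\tau_D$ for the first exit time from an open set $D$. A bounded function $h$ on $\mathbb R^d$ is *harmonic in $D$* if $h(X_{t\wedge\tau_D})$ is a $\mathbb P^x$-martingale for every $x\in D$. No continuity of $h$ is assumed.

**Theorem 1.** *Let $0<\beta<\min(\alpha,1)$, $r\in(0,1]$, $\gamma>1$ and $D=B(x_0,\gamma r)$. Suppose that, in operator norm,*

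$$\|A(x)\|\le\Lambda,\qquad \|A(x)^{-1}\|\le\Lambda,\qquad \|A(x)-A(y)\|\le\omega(|x-y|)\qquad(x,y\in D),$$

*where $\omega$ is nondecreasing and $\omega(0+)=0$. If $h$ is bounded on $\mathbb R^d$ and harmonic in $D$, then*

$$|h(x)-h(y)|\le c\Big(\frac{|x-y|}{r}\Big)^{\beta}\|h\|_\infty\qquad\text{for }x,y\in B(x_0,r),$$

*where $c$ depends only on $d,\alpha,\beta,\gamma,\Lambda$ and $\omega$.*

### Previous results

Bass and Chen [2, Theorem 2.9] proved this for some unspecified $\beta>0$ depending on $d,\alpha,\gamma,\Lambda,\omega$. Their proof combines:

- two-sided exit time estimates;
- an occupation time bound, derived from the $L^p$ multiplier and resolvent estimates of [1];
- a support theorem;
- the Krylov–Safonov covering argument;
- the oscillation iteration of Bass and Levin [3].

Chaker [4] follows the same method for coordinates with different indices. I know of no other proof of the full statement.

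Other methods give more regularity under stronger hypotheses. Ros-Oton and Serra [13] treat constant $A$. For Lipschitz $A$, Hölder estimates for $P_tf$ were proved by Kulczycki, Ryznar and Sztonyk [10] when $\alpha<1$, and by Chen, Hao and Zhang [5] for all $\alpha$, using Littlewood–Paley theory. Kulczycki, Kulik and Ryznar [9] construct the heat kernel for Hölder continuous coefficients.

The closest result is the Cordes–Nirenberg estimate of Fernández-Real and Ros-Oton [7, Theorem 1.1]. It gives every $\beta<\alpha$ for general singular kernels of small oscillation, building on the theory of translation invariant operators. It is an a priori estimate for solutions already in $C^{\alpha+\varepsilon}_{\rm loc}$, so it does not apply as it stands to the functions in Theorem 1.

### What is new

The main contribution is the proof, which occupies Sections 2 and 3. It replaces the five ingredients above by one contraction inequality, Lemma 3. It also strengthens [2, Theorem 2.9], since the exponent is explicit and independent of $A$ and $\gamma$. Section 4, which is not needed for Theorem 1, derives the strong Feller property for merely continuous $A$. I have not found that result in the literature.

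The idea is to start the process at $x$ and at $y$ and run it for time $t=(K|x-y|)^\alpha$. If $A=I$, the noise reduces the $\beta$-Hölder quotient at $(x,y)$ by a factor of order $K^{\beta-1}$. If $\|A-I\|\le\eta$, the additional error is of order $(\eta K)^\beta$. Both are small when we take $K$ large and then $\eta$ small. A harmonic function hardly changes in time $t$, so its Hölder seminorm is at most half of itself plus a constant. An additive slack $\varepsilon$ and an average over time make this work without knowing that the seminorm is finite.

Several of the devices are borrowed. Freezing the coefficient over one short time interval is the method that Fournier and Printems [8] and Debussche and Fournier [6] use to construct densities. Lemma 3 is a dual form of a coupling estimate; see Liang and Wang [11] for couplings of jump equations under other hypotheses. The inf-convolution in its proof is McShane's [12]. Describing Hölder classes by the rate of approximation under a semigroup is classical for convolution semigroups; compare [14, Chapter V].

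## 2. The contraction inequality

Fix $0<\beta<\min(\alpha,1)$ and put

$$\theta=\frac\beta\alpha\in(0,1),\qquad [w]=\sup_{x\ne y}\frac{|w(x)-w(y)|}{|x-y|^\beta},\qquad Q_tw(x)=\mathbb E\,w(x+Z_t).$$

Let $B_R=B(0,R)$ and $\tau=\tau_{B_3}$. The letter $C$ denotes constants that depend only on $d,\alpha,\beta$.

An affine change of variables, made at the end of Section 3, reduces Theorem 1 to the case

$$\|A(x)-I\|\le\eta\qquad\text{for }|x|\le3, \tag{2}$$

where $\eta\in(0,1]$ will be chosen in Lemma 3. We assume (2) until then.

**Lemma 2.** *Let $x\in B_2$ and $t>0$, and let $w$ be bounded with $[w]<\infty$. Then*

$$\mathbb P^x(\tau\le t)+\mathbb E^x\big[1\wedge|X_t-x|\big]\le Ct^\theta, \tag{3}$$

$$|P_tw(x)-Q_tw(x)|\le C\big(\eta^\beta[w]+\|w\|_\infty\big)\,t^\theta. \tag{4}$$

*Proof.* Let $H$ be a predictable matrix process with $\|H_s\|\le1$, and let $J=\int_0^tH_s\,dZ_s$. For $\lambda>0$, the probability that $Z$ has a jump larger than $\lambda$ in $[0,t]$ is at most $Ct\lambda^{-\alpha}$. By symmetry, deleting these jumps leaves a martingale $Z'$. The Itô isometry gives $\mathbb E|\int_0^tH\,dZ'|^2\le Ct\lambda^{2-\alpha}$. By Chebyshev's inequality, $\mathbb P(|J|>\lambda)\le Ct\lambda^{-\alpha}$. Since $\beta<\alpha$,

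$$\mathbb E|J|^\beta\le\int_0^\infty\beta\lambda^{\beta-1}\big(1\wedge Ct\lambda^{-\alpha}\big)\,d\lambda\le Ct^\theta. \tag{5}$$

Take $H_s=\frac12A(X_{s-})1_{\{s\le\tau\}}$, and then $H_s=\eta^{-1}(A(X_{s-})-I)1_{\{s\le\tau\}}$. This gives

$$\mathbb E^x|X_{t\wedge\tau}-x|^\beta\le Ct^\theta,\qquad \mathbb E^x|X_{t\wedge\tau}-x-Z_{t\wedge\tau}|^\beta\le C\eta^\beta t^\theta .$$

The first bound implies (3), because $|X_{t\wedge\tau}-x|\ge1$ on $\{\tau\le t\}$ and $1\wedge a\le a^\beta$ for $a\ge0$. The second bound and (3) imply (4), because

$$|w(X_t)-w(x+Z_t)|\le[w]\,|X_{t\wedge\tau}-x-Z_{t\wedge\tau}|^\beta+2\|w\|_\infty1_{\{\tau\le t\}}.\qquad\square$$

For $\varepsilon,N\ge0$, call a function $v$ *$(\varepsilon,N)$-Hölder* if

$$v(x)-v(y)\le\varepsilon+N|x-y|^\beta\qquad\text{for all }x,y\in\mathbb R^d .$$

The next lemma halves $N$, up to a lower order term, without increasing $\varepsilon$.

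**Lemma 3.** *There are $K\ge1$ and $\eta\in(0,1]$, depending only on $d,\alpha,\beta$, such that the following holds under (2). If $v$ is bounded and $(\varepsilon,N)$-Hölder, $x,y\in B_2$ are distinct, and $t=(K|x-y|)^\alpha$, then*

$$P_tv(x)-P_tv(y)\le\varepsilon+\big(\tfrac12N+C\|v\|_\infty\big)|x-y|^\beta .$$

*Proof.* Define $w(z)=\inf_{z'}\{v(z')+N|z-z'|^\beta\}$. Then

$$v-\varepsilon\le w\le v,\qquad [w]\le N,\qquad \|w\|_\infty\le\|v\|_\infty .$$

In particular,

$$P_tv(x)-P_tv(y)\le\varepsilon+P_tw(x)-P_tw(y). \tag{6}$$

The density of $Z_1$ is $p(z)=q(z_1)\cdots q(z_d)$, where $q$ is the smooth one-dimensional stable density. As a mixture of centred Gaussian densities, $q$ is even and decreasing on $[0,\infty)$. Hence $\int|q'|=2q(0)$ and $\int|aq'(a)|\,da=1$. Also $\int|a|^\beta q(a)\,da<\infty$ by (5). Since $|z|^\beta\le\sum_j|z_j|^\beta$, it follows that

$$\int(1+|z|^\beta)\,|\nabla p(z)|\,dz<\infty .$$

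Put $\rho=t^{1/\alpha}=K|x-y|$. Differentiating the convolution $Q_tw$ and using $\int\nabla p=0$, we get, at every point $\xi$,

$$|\nabla Q_tw(\xi)|=\frac1\rho\,\Big|\int\big(w(\xi+\rho z)-w(\xi)\big)\nabla p(z)\,dz\Big|\le CN\rho^{\beta-1}.$$

Thus $|Q_tw(x)-Q_tw(y)|\le CNK^{\beta-1}|x-y|^\beta$. Now apply (4) at $x$ and at $y$, noting that $t^\theta=K^\beta|x-y|^\beta$. For some $C_0=C_0(d,\alpha,\beta)$,

$$P_tw(x)-P_tw(y)\le C_0\Big(K^{\beta-1}N+(\eta K)^\beta N+K^\beta\|v\|_\infty\Big)|x-y|^\beta .$$

Choose $K$ with $C_0K^{\beta-1}\le\frac14$, and then $\eta$ with $C_0(\eta K)^\beta\le\frac14$. The lemma follows from (6). $\square$

From now on $K$ and $\eta$ are fixed.

## 3. Proof of Theorem 1

Let $\varphi(x)=(1-|x|)^+$. It vanishes outside $B_1$ and satisfies $|\varphi(x)-\varphi(y)|\le1\wedge|x-y|$.

**Proposition 4.** *Assume (2). If $u$ satisfies*

$$\|u\|_\infty\le M,\qquad |P_tu-u|\le Mt^\theta\ \text{ on }B_1\text{ for all }t>0, \tag{7}$$

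*then $[\varphi u]\le CM$.*

*Proof.* Put $v=\varphi u$. We have

$$P_tv(x)-v(x)=\mathbb E^x\big[(\varphi(X_t)-\varphi(x))\,u(X_t)\big]+\varphi(x)\big(P_tu(x)-u(x)\big),$$

so (3) and (7) give

$$|P_tv-v|\le CMt^\theta\qquad\text{on }B_2. \tag{8}$$

*Step 1: the conclusion holds if $v$ is continuous.* In this case $v$ is uniformly continuous, since it has compact support. So for each $\varepsilon>0$ there is a least $N\in[0,\infty)$ such that $v$ is $(\varepsilon,N)$-Hölder.

For distinct $x,y\in B_2$, take $t=(K|x-y|)^\alpha$. Then (8) and Lemma 3 give

$$v(x)-v(y)\le P_tv(x)-P_tv(y)+CMt^\theta\le\varepsilon+\big(\tfrac12N+CM\big)|x-y|^\beta .$$

The same bound on $v(x)-v(y)$ holds if $x$ or $y$ lies outside $B_2$. Indeed, then either $v(x)=v(y)=0$, or $|x-y|\ge1$ and $v(x)-v(y)\le M$.

By minimality, $N\le\frac12N+CM$. Hence $N\le2CM$ for every $\varepsilon$. Letting $\varepsilon\to0$ gives $[v]\le2CM$.

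*Step 2: $v$ is always continuous.* For $0<s\le1$ and bounded $f$, let

$$R_sf=\frac1s\int_0^sP_af\,da .$$

By the semigroup property, $P_tR_sf=\frac1s\int_t^{t+s}P_af\,da$. Therefore

$$\|P_tR_sf-R_sf\|_\infty\le2\|f\|_\infty\min(1,t/s)\le2\|f\|_\infty s^{-\theta}t^\theta .$$

So $R_sf$ satisfies (7) with constant $2s^{-\theta}\|f\|_\infty$. If $f$ is continuous, then so is $R_sf$, by the Feller property and dominated convergence. Step 1, applied to $R_sf$, gives

$$|\varphi(x)R_sf(x)-\varphi(y)R_sf(y)|\le Cs^{-\theta}|x-y|^\beta\,\|f\|_\infty . \tag{9}$$

For fixed $x,y,s$, the left side is $|\int f\,d\mu|$ for a finite signed Borel measure $\mu$. The total variation norm of $\mu$ is the supremum of $|\int f\,d\mu|$ over continuous $f$ with $\|f\|_\infty\le1$. Hence (9) holds for every bounded Borel $f$.

Taking $f=u$, we see that $\varphi R_su$ is continuous. By (7), $\|\varphi R_su-v\|_\infty\le Ms^\theta$, which tends to $0$ as $s\to0$. So $v$ is continuous, and Step 1 applies to it. $\square$

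**Proof of Theorem 1.** Choose $\kappa>0$, depending only on $\eta,\gamma,\Lambda,\omega$, such that

$$3\Lambda\kappa\le\gamma-1,\qquad \Lambda\,\omega(3\Lambda\kappa)\le\eta .$$

Fix $y\in B(x_0,r)$. Put $\delta=\kappa r$ and $T(z)=y+\delta A(y)z$, so that $T(\overline{B_3})\subset D$.

The process $\widehat X_t=T^{-1}(X_{\delta^\alpha t})$ solves (1) with noise $\delta^{-1}Z_{\delta^\alpha t}$, which has the same law as $Z$, and with coefficient

$$\widehat A(z)=A(y)^{-1}A(T(z)).$$

This coefficient is bounded, continuous and invertible. For $|z|\le3$ we have $\|\widehat A(z)-I\|\le\Lambda\,\omega(3\Lambda\kappa r)\le\eta$, so (2) holds. Hats below refer to $\widehat X$.

The function $u=h\circ T$ is harmonic for $\widehat X$ in $G=T^{-1}(D)\supset B_3$. For $z\in B_1$, harmonicity and (3) give

$$|\widehat P_tu(z)-u(z)|=\big|\widehat{\mathbb E}^z\big[u(\widehat X_t)-u(\widehat X_{t\wedge\widehat\tau_G})\big]\big|\le2\|h\|_\infty\,\widehat{\mathbb P}^z(\widehat\tau\le t)\le C\|h\|_\infty t^\theta .$$

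By Proposition 4, $[\varphi u]\le C\|h\|_\infty$. Since $\varphi(0)=1$ and $1-\varphi(z)\le|z|^\beta$, for every $z\in\mathbb R^d$ we have

$$|u(z)-u(0)|\le\big([\varphi u]+\|u\|_\infty\big)|z|^\beta . \tag{10}$$

Take $z=T^{-1}(x)$, for which $|z|\le\Lambda|x-y|/(\kappa r)$. This proves the theorem with $c=C(\Lambda/\kappa)^\beta$. $\blacksquare$

## 4. A by-product: the strong Feller property

**Theorem 5.** *Let $\beta$, $r$, $\gamma$ and $A$ be as in Theorem 1. For every bounded $f$, every $t>0$ and all $x,y\in B(x_0,r)$,*

$$|P_tf(x)-P_tf(y)|\le c\Big(\frac{|x-y|}{r\wedge t^{1/\alpha}}\Big)^\beta\|f\|_\infty ,$$

*where $c$ depends only on $d,\alpha,\beta,\gamma,\Lambda,\omega$. In particular, $X$ is strong Feller whenever $A$ is bounded, continuous and invertible.*

*Proof.* First assume (2), and let $f$ be Lipschitz with $\|f\|_\infty\le1$. Put $v_a=a\varphi P_af$ for $0\le a\le1$.

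Each $v_a$ is continuous and vanishes outside $B_1$. By (5) and the boundedness of $A$, we have $\|P_{a+s}f-P_af\|_\infty\le\|P_sf-f\|_\infty\to0$ as $s\to0$. So $a\mapsto v_a$ is continuous in the supremum norm, and the family $(v_a)$ is uniformly equicontinuous. Given $\varepsilon>0$, there is therefore a least $N<\infty$ such that every $v_a$ is $(\varepsilon,N)$-Hölder.

In place of (8) we have, for all $s>0$,

$$|P_sv_{(a-s)^+}-v_a|\le Cs^\theta\qquad\text{on }B_2. \tag{11}$$

For $s\ge a$ this holds because $v_0=0$ and $|v_a|\le a\le s^\theta$. For $s<a$ it follows from (3) and the identity

$$P_sv_{a-s}(x)-v_a(x)=(a-s)\,\mathbb E^x\big[(\varphi(X_s)-\varphi(x))P_{a-s}f(X_s)\big]-s\,\varphi(x)P_af(x).$$

For distinct $x,y\in B_2$, take $s=(K|x-y|)^\alpha$. Then (11) and Lemma 3, applied to $v_{(a-s)^+}$, give

$$v_a(x)-v_a(y)\le\varepsilon+\big(\tfrac12N+C\big)|x-y|^\beta .$$

Pairs with a point outside $B_2$ are handled as in Step 1. Hence $N\le2C$, and letting $\varepsilon\to0$ gives $[\varphi P_1f]\le2C$.

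Lipschitz functions bounded by $1$ also determine the total variation norm. So, as in Step 2, $[\varphi P_1f]\le C\|f\|_\infty$ for every bounded Borel $f$.

In the general case, make the change of variables from the proof of Theorem 1 with $\delta=\min(\kappa r,t^{1/\alpha})$. Then (2) holds for $\widehat A$, and

$$u:=(P_tf)\circ T=\widehat P_1\big((P_{t-\delta^\alpha}f)\circ T\big).$$

Thus $[\varphi u]\le C\|f\|_\infty$, and (10) with $z=T^{-1}(x)$ completes the proof. $\blacksquare$
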